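\documentclass[reqno]{amsart}

\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage{xcolor}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\defin}[1]{\relax\ifmmode\textcolor{blue}{#1}\else\textcolor{blue}{\emph{#1}}\fi}
\newcommand{\wvec}{\mathbf{w}}
\newcommand{\asc}{\operatorname{asc}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\htor}{h^{\mathrm{tor}}}

\title[Ballot words and toric $g$-vectors]
{Ballot words and Kalai's $M$-sequence conjecture for simple polytopes}
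\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Kalai's $M$-sequence conjecture for the toric $g$-vectors of all
simple polytopes, by transferring the toric $g$-polynomial to binary ballot
words and refining these words by their runs.  The proof gives more: the toric
$g$-polynomial of a simple polytope counts the chains of an explicit poset, so
it is the face polynomial of a balanced flag complex.  The same conclusion
holds whenever no facet contains two nonsimple vertices.  We also characterize
the toric $g$-vectors of simple polytopes.  Alexandersson's real-rootedness
theorem implies the conjecture when the $\gamma$-vector is nonnegative.  We
show that without this hypothesis real-rootedness fails in every dimension
$n\geq6$, and that the number of local maxima is unbounded.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

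The \defin{toric $g$-polynomial} $g(P,t)=\sum_kg_k(P)t^k$ of an
$n$-dimensional convex polytope $P$ is the unique polynomial of degree at most
$n/2$ such that
\begin{equation}\label{eq:toricDefinition}
t^{n+1}g(P,1/t)=\sum_{F\subseteq P}g(F,t)(t-1)^{n-\dim F}.
\end{equation}
The sum is over all faces, and the empty face has dimension $-1$ and
$g(\varnothing,t)=1$.  This invariant is due to
R.~P.~Stanley~\cite{Stanley1987}; see T.~Braden~\cite{Braden2006} for a survey.
An \defin{$M$-sequence} is a sequence that counts, by degree, the members of a
nonempty set of monomials closed under taking divisors.

For simplicial polytopes, the toric $g$-vectors are exactly the $M$-sequences
of the appropriate length.  This is the $g$-theorem of L.~J.~Billera and
C.~W.~Lee~\cite{BilleraLee1981} and Stanley~\cite{Stanley1980}.  A conjecture
from the 1980s, usually attributed to G.~Kalai, asserts that the toric
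$g$-vector of every polytope is an $M$-sequence;
see~\cite{Stanley1987,Kalai1988,Braden2006}.  Stanley's proof does not extend,
because intersection cohomology has no ring structure in general.
K.~Karu~\cite{Karu2004} proved that $g_k(P)\geq0$, and it is known that
$g_k(P)=0$ forces $g_{k+1}(P)=0$~\cite{Braden2006}.  The conjecture itself
holds for weakly neighborly polytopes by work of M.~M.~Bayer~\cite{Bayer1993}.
For the cube it was proved by Billera, C.~S.~Chan, and
N.~Liu~\cite{BilleraChanLiu1999}, who constructed a flag complex with the
required face numbers.

For simple polytopes, the toric $g$-polynomial is a linear function of the
ordinary $h$-vector.  G.~Hetyei~\cite{Hetyei2013} computed this function and
deduced nonnegativity from the generalized lower bound theorem.
R.~Ehrenborg, Hetyei, and M.~Readdy~\cite{EhrenborgHetyeiReaddy2025} rewrote
it in terms of the $\gamma$-vector, and Q.~Xiao~\cite{Xiao2026} proved that
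each of their contribution polynomials is real-rooted.
P.~Alexandersson~\cite{Alexandersson2026} then found a common interlacer, which
shows that $g(P,t)$ is real-rooted whenever the $\gamma$-vector of $P$ is
nonnegative.  By a theorem of J.~Bell and M.~Skandera~\cite{BellSkandera2007},
a real-rooted polynomial with positive integer coefficients and constant term
$1$ has an $M$-sequence of coefficients.  Kalai's conjecture therefore holds
for simple polytopes with nonnegative $\gamma$-vector.  To our knowledge, this
was the largest class of simple polytopes for which it was known.

Our results fall into three groups.  The first proves the conjecture for all
simple polytopes, in a stronger form.  The second allows isolated nonsimple
vertices.  The third determines which vectors occur for simple polytopes, and
shows that real-rootedness cannot account for the first result.  We do not
prove the conjecture for arbitrary polytopes.

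The \defin{chain polynomial} of a finite poset is $\sum_Ct^{|C|}$, summed over
all chains $C$, including the empty one.

\begin{theorem}\label{thm:mainSimple}
The toric $g$-polynomial of every simple polytope is the chain polynomial of a
finite poset.  In particular, the toric $g$-vector is the face vector of a
balanced flag simplicial complex, and it is an $M$-sequence.
\end{theorem}

The plan of the proof resembles Alexandersson's treatment of tieless
parking functions~\cite[Sections~3 and~4]{Alexandersson2026}.  There, one
groups by content to pass to words on a finite alphabet, and then refines the
words by how they end.  Here the alphabet is $\{0,1\}$, and the transfer reads
\begin{equation}\label{eq:introTransfer}
g(P,t)=\sum_{\substack{\wvec\text{ ballot word}\\\text{of length }n}}
u_{|\wvec|_1}(P)\,t^{\asc(\wvec)},
\end{equation}
where $|\wvec|_1$ is the number of ones and $u_i(P)$ is the $i$th difference
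of the ordinary $h$-vector.  As a numerical identity, this is a reformulation
of Hetyei's formula; we include a short independent proof.  The new step is the
refinement.  In~\cite{Alexandersson2026} it produces an interlacing sequence.
Ours produces a nested sequence of posets, and copies of these can be glued
along a rooted tree with any prescribed multiplicities.

The gluing leaves enough room to handle some nonsimple polytopes.  The
following class was studied, for a different purpose, by
V.~A.~Timorin~\cite{Timorin2001}.

\begin{theorem}\label{thm:mainIsolated}
The conclusion of Theorem~\ref{thm:mainSimple} holds for every polytope in
which no facet contains two nonsimple vertices.
\end{theorem}

Inverting~\eqref{eq:introTransfer} gives a counterpart of the $g$-theorem.

\begin{theorem}\label{thm:mainCharacterization}
Let $n\geq2$ and $m=\lfloor n/2\rfloor$.  A vector $(1,g_1,\dotsc,g_m)$ is the
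toric $g$-vector of a simple $n$-polytope if and only if the numbers $u_0=1$
and
\begin{equation}\label{eq:inversion}
u_i=\sum_{k=i}^m(-1)^{k-i}\binom{k-1}{i-1}\binom{n-i}{k}^{-1}g_k
\qquad(1\leq i\leq m)
\end{equation}
are integers that form an $M$-sequence.
\end{theorem}

Section~\ref{sec:statistics} collects the face numbers and word statistics
that we use.  Section~\ref{sec:transfer} proves~\eqref{eq:introTransfer}, and
Section~\ref{sec:runs} constructs the poset and proves
Theorem~\ref{thm:mainSimple}.  Theorems~\ref{thm:mainIsolated}
and~\ref{thm:mainCharacterization} are proved in Sections~\ref{sec:isolated}
and~\ref{sec:characterization}.  Section~\ref{sec:zeros} treats zeros and
unimodality, and Section~\ref{sec:questions} lists open problems.

\section{Face numbers and word statistics}\label{sec:statistics}

Throughout, $P$ has dimension $n$ and $m=\lfloor n/2\rfloor$.  A binomial
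coefficient with negative lower index is zero.  A nonnegative sequence has
\defin{no gaps} if every term after a zero is also zero.

A vertex of $P$ is \defin{simple} if it lies in exactly $n$ facets, and $P$ is
simple if all its vertices are.  In a simple polytope, every nonempty face $G$
is simple, and the faces containing $G$ form a Boolean lattice of rank
$n-\dim G$.  The \defin{ordinary $h$-vector} of a simple polytope is defined by
\begin{equation}\label{eq:ordinaryH}
\defin{H_P(x,y)}
\coloneqq\sum_{\varnothing\neq G\subseteq P}(x-y)^{\dim G}y^{n-\dim G}
=\sum_{a=0}^nh_a(P)x^ay^{n-a}.
\end{equation}
We have $h_0=1$, and the Dehn--Sommerville relations say that $h_a=h_{n-a}$.
With $h_{-1}=0$, put
\[
\defin{u_i(P)}\coloneqq h_i(P)-h_{i-1}(P)\qquad(0\leq i\leq m),
\]
and put $u_i(P)=0$ for all other $i$.  These numbers form the toric $g$-vector
of the dual simplicial polytope $P^*$.  In dual form, the
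$g$-theorem~\cite{BilleraLee1981,Stanley1980} states that $(u_0,\dotsc,u_m)$
arises from a simple $n$-polytope if and only if it is an $M$-sequence.  In
particular, it is nonnegative and has no gaps.

\subsection{Ballot words}

An \defin{ascent} of a word $\wvec\in\{0,1\}^n$ is an occurrence of the factor
$01$, and $\asc(\wvec)$ is the number of ascents.  The word is a
\defin{ballot word} if no prefix contains more ones than zeros.  For
$0\leq i\leq n/2$, define
\[
\defin{B_{n,i}(t)}\coloneqq
\sum_{\substack{\wvec\text{ ballot word of length }n\\|\wvec|_1=i}}
t^{\asc(\wvec)}.
\]
Thus $B_{n,0}(t)=1$.

\section{Contents and the ballot transfer}\label{sec:transfer}

A binary word with $a$ ones and $b$ zeros is determined by which ones and which
zeros take part in its ascents, and any two sets of equal size can occur.
The ascent polynomial of this content is therefore
\[
\defin{J_{a,b}(t)}\coloneqq\sum_{k\geq0}\binom ak\binom bkt^k.
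\]
It depends only on the multiplicity type, that is, $J_{a,b}=J_{b,a}$.  We set
$J_{-1,b}=0$.

\begin{lemma}\label{lem:ballotDifference}
For $0\leq i\leq n/2$, we have $B_{n,i}=J_{i,n-i}-J_{i-1,n-i+1}$.
\end{lemma}

\begin{proof}
The case $i=0$ is clear, so let $i\geq1$.  We use the bracketing of C.~Greene
and D.~J.~Kleitman~\cite{GreeneKleitman1976}.  Read $0$ as a left parenthesis
and $1$ as a right parenthesis, and match them in the usual way.  The unmatched
letters form a subword $1^r0^s$, and the word is a ballot word exactly when
$r=0$.  If $r>0$, change the last unmatched $1$ into $0$.  This keeps the
matched pairs.

A word with $i-1$ ones has more zeros than ones, so it has an unmatched $0$.
Changing the first such letter into $1$ inverts the map.  We thus have a
bijection from the nonballot words with $i$ ones to all words with $i-1$ ones.
Ascents are precisely the matched pairs in adjacent positions, so the bijection
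preserves $\asc$.
\end{proof}

\begin{lemma}\label{lem:series}
For $a\geq-1$ and $b\geq0$ with $a+b\geq0$,
\begin{align}
\frac{J_{a,b}(t)}{(1-t)^{a+b+1}}
&=\sum_{N\geq0}\binom{N+a}{a}\binom{N+b}{b}t^N,\label{eq:weakSeries}\\
\frac{t^{a+b+1}J_{a,b}(1/t)}{(1-t)^{a+b+1}}
&=\sum_{N\geq1}\binom{N-1}{a}\binom{N-1}{b}t^N.\label{eq:strictSeries}
\end{align}
\end{lemma}

\begin{proof}
For $a=-1$, all four expressions vanish.  For $a\geq0$,
equation~\eqref{eq:weakSeries} is Euler's transformation
${}_2F_1(a+1,b+1;1;t)=(1-t)^{-a-b-1}{}_2F_1(-a,-b;1;t)$.  Comparing
coefficients gives
\[
\binom{N+a}{a}\binom{N+b}{b}
=\sum_k\binom ak\binom bk\binom{N+a+b-k}{a+b},
\]
an identity of polynomials in $N$.  Replacing $N$ by $-N$ turns it into
\[
\binom{N-1}{a}\binom{N-1}{b}
=\sum_k\binom ak\binom bk\binom{N-1+k}{a+b}.
\]
Multiply by $t^N$ and sum over $N\geq1$ to obtain~\eqref{eq:strictSeries}.
\end{proof}

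\begin{lemma}\label{lem:faceSum}
If $P$ is simple, then
$\sum_{\varnothing\neq F\subseteq P}H_F(x,y)=H_P(x+1,y+1)$.
\end{lemma}

\begin{proof}
Expand each $H_F$ by~\eqref{eq:ordinaryH} and fix a nonempty face $G$.  The
faces containing $G$ form a Boolean lattice, so $G$ contributes
\[
(x-y)^{\dim G}\sum_{F\supseteq G}y^{\dim F-\dim G}
=(x-y)^{\dim G}(y+1)^{n-\dim G}.
\]
This is its contribution to $H_P(x+1,y+1)$.
\end{proof}

The next theorem is~\eqref{eq:introTransfer}, with the words grouped by
content; compare~\cite{Hetyei2013}.

\begin{theorem}\label{thm:ballotTransfer}
For every simple $n$-polytope $P$,
\begin{equation}\label{eq:ballotTransfer}
g(P,t)=\sum_{i=0}^mu_i(P)B_{n,i}(t).
\end{equation}
\end{theorem}

\begin{proof}
For a nonempty face $F$ of dimension $j$, put
\[
\widetilde g(F,t)\coloneqq\sum_{a=0}^jh_a(F)D_a(t),
\qquad D_a=J_{a,j-a}-J_{a-1,j-a+1}.
\]
For $1\leq a\leq j$, we have $D_{j+1-a}=-D_a$ and
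$h_{j+1-a}(F)=h_{a-1}(F)$.  Pairing these terms and applying
Lemma~\ref{lem:ballotDifference} gives
\[
\widetilde g(F,t)=\sum_{0\leq i\leq j/2}u_i(F)B_{j,i}(t).
\]
Hence $\widetilde g(F,t)$ has constant term $1$ and degree at most $j/2$.  We
claim that
\begin{equation}\label{eq:seriesIdentity}
\frac{\widetilde g(P,t)}{(1-t)^{n+1}}
=1+\sum_{\varnothing\neq F\subseteq P}
\frac{t^{\dim F+1}\,\widetilde g(F,1/t)}{(1-t)^{\dim F+1}}.
\end{equation}

Both sides have constant term $1$.  Fix $N\geq1$, and let $\Lambda$ be the
linear functional on $\mathbb R[x,y]$ given by
\[
\Lambda(x^ay^b)=\binom{N-1}{a}\binom{N-1}{b}-\binom{N-1}{a-1}\binom{N-1}{b+1}.
\]
By~\eqref{eq:strictSeries}, the face $F$ contributes $\Lambda(H_F)$ to the
coefficient of $t^N$ on the right of~\eqref{eq:seriesIdentity}.  By
Lemma~\ref{lem:faceSum}, that coefficient is
\[
\sum_{a+b=n}h_a(P)\,\Lambda\bigl((x+1)^a(y+1)^b\bigr).
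\]
Write $\alpha_r=\binom{N-1+a}{r}$ and $\beta_r=\binom{N-1+b}{r}$.
Vandermonde's identity gives
\begin{align*}
\Lambda\bigl((x+1)^a(y+1)^b\bigr)
&=\binom{N-1+a}{a}\binom{N-1+b}{b}-\binom{N-1+a}{a-1}\binom{N-1+b}{b+1}\\
&=\alpha_{N-1}\beta_{N-1}-\alpha_N\beta_{N-2}.
\end{align*}
On the left of~\eqref{eq:seriesIdentity}, equation~\eqref{eq:weakSeries} and
Pascal's rule show that $h_a(P)$ contributes to the coefficient of $t^N$ with
the factor
\begin{align*}
&\binom{N+a}{N}\binom{N+b}{N}-\binom{N+a-1}{N}\binom{N+b+1}{N}\\
&\qquad=(\alpha_N+\alpha_{N-1})(\beta_N+\beta_{N-1})
-\alpha_N(\beta_N+2\beta_{N-1}+\beta_{N-2})\\
&\qquad=\alpha_{N-1}\beta_{N-1}-\alpha_N\beta_{N-2}
+\bigl(\alpha_{N-1}\beta_N-\alpha_N\beta_{N-1}\bigr).
\end{align*}
The last bracket changes sign when $a$ and $b$ are exchanged.  Since
$h_a(P)=h_b(P)$, these brackets cancel in the sum.  This
proves~\eqref{eq:seriesIdentity}.

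Multiply~\eqref{eq:seriesIdentity} by $(1-t)^{n+1}$, replace $t$ by $1/t$, and
multiply by $t^{n+1}$.  The result is~\eqref{eq:toricDefinition} for
$\widetilde g$, with $\widetilde g(\varnothing,t)=1$.  That relation and the
degree bound determine the polynomial of $P$ from those of its proper faces.
Thus $\widetilde g=g$ by induction on the dimension.
\end{proof}

\section{The run refinement and chain polynomials}\label{sec:runs}

We now record where each run of ones in a ballot word ends.  For $\ell\geq0$,
define the \defin{ballot triangle}
\[
\defin{T_\ell}\coloneqq\{(p,q)\in\mathbb Z^2:1\leq q\leq p,\ p+q\leq\ell\},
\]
ordered by $(p,q)<(p',q')$ if $p<p'$ and $q<q'$.  The \defin{level} of a
nonempty chain is the second coordinate of its largest element.

\begin{lemma}\label{lem:runChains}
For $1\leq i\leq\ell/2$, we have $B_{\ell,i}(t)=\sum_Ct^{|C|}$, summed over
the chains of level $i$ in $T_\ell$.
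\end{lemma}

\begin{proof}
A word that starts with $0$ and has $k\geq1$ ascents factors uniquely as
\[
0^{a_1}1^{b_1}\,0^{a_2}1^{b_2}\dotsm0^{a_k}1^{b_k}\,0^{a},
\qquad a_j,b_j\geq1,\quad a\geq0.
\]
Put $p_j=a_1+\dotsb+a_j$ and $q_j=b_1+\dotsb+b_j$.  Both sequences are positive
and strictly increasing, and the word has $q_k$ ones.  It is a ballot word if
and only if $q_j\leq p_j$ for every $j$.  If its length is $\ell$, then
$a=\ell-p_k-q_k$, so the condition $a\geq0$ reads $p_k+q_k\leq\ell$.  Hence
sending the word to $\{(p_1,q_1),\dotsc,(p_k,q_k)\}$ is a bijection from the
ballot words of length $\ell$ with $i$ ones and $k$ ascents to the $k$-element
chains of level $i$.
\end{proof}

The number of ones is thus read from the last run alone.  This is what allows
us to give each content its own multiplicity.

\begin{proposition}\label{prop:treeGluing}
Let $c_0=1,c_1,\dotsc,c_m$ be nonnegative integers with no gaps.  Let
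$b_1,\dotsc,b_m$ be integers with $0\leq b_i\leq c_i$, and with $b_i=0$ if
$2i=n$.  Then
\begin{equation}\label{eq:gluedPolynomial}
1+\sum_{i=1}^m\bigl((c_i-b_i)B_{n,i}(t)+b_iB_{n-1,i}(t)\bigr)
\end{equation}
is the chain polynomial of a finite poset whose order complex is balanced.
\end{proposition}

\begin{proof}
Since there are no gaps, there is a rooted tree with exactly $c_i$ nodes of
depth $i$ for every $i$.  Write $\dep(\nu)$ for the depth of a node $\nu$.  For
each $i\geq1$, put $\ell(\nu)=n-1$ for $b_i$ of the nodes of depth $i$, and
$\ell(\nu)=n$ for the others.  Define
\[
\defin{Q}\coloneqq
\{(p,\nu):\nu\text{ is not the root and }(p,\dep(\nu))\in T_{\ell(\nu)}\},
\]
and let $(p,\nu)<(p',\nu')$ if $p<p'$ and $\nu$ is a proper ancestor of $\nu'$.
This is a partial order.

Fix a node $\nu$ of depth $i\geq1$, and consider the chains of $Q$ whose
largest element has second entry $\nu$.  Replacing every node by its depth
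sends such a chain to a chain of level $i$ in $T_{\ell(\nu)}$ of the same size.
This map is injective, since $\nu$ has exactly one ancestor of each smaller
depth.

To see that it is surjective, take a chain of level $i$ in $T_{\ell(\nu)}$.  An
element $(p,q)$ below the top has $p+q\leq\ell(\nu)-2\leq n-1$.  It therefore
lies in $T_{\ell(\nu')}$, where $\nu'$ is the ancestor of $\nu$ of depth $q$.
Thus $(p,\nu')\in Q$, and the chain lifts.

By Lemma~\ref{lem:runChains}, the node $\nu$ contributes $B_{\ell(\nu),i}(t)$
to the chain polynomial of $Q$.  Summing over $\nu$ and adding the empty chain
gives~\eqref{eq:gluedPolynomial}.

Finally, let $d$ be the largest depth in the tree.  Depth colors $Q$ with $d$
colors, and comparable elements get different colors.  If $d\geq1$, the chain
$(1,1)<\dotsb<(d,d)$ lifts to $Q$.  Hence the order complex has dimension
$d-1$ and is balanced.
\end{proof}

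\begin{proof}[Proof of Theorem~\ref{thm:mainSimple}]
By the $g$-theorem, we may apply Proposition~\ref{prop:treeGluing} with
$c_i=u_i(P)$ and $b_i=0$.  By Theorem~\ref{thm:ballotTransfer}, the resulting
poset $Q$ has chain polynomial $g(P,t)$.  Its order complex is balanced, and
every order complex is flag.  The monomials $\prod_{e\in C}x_e$, where $C$ runs
over the chains of $Q$, are closed under taking divisors.  Exactly $g_k(P)$ of
them have degree $k$, so the toric $g$-vector is an $M$-sequence.
\end{proof}

For example, the $4$-cube has $u=(1,3,2)$.  Each node of depth one supplies
three elements of $Q$.  Each node of depth two supplies one element and one
relation.  The chain polynomial is $1+11t+2t^2$.

\begin{corollary}\label{cor:consequences}
Let $P$ be a simple $n$-polytope.  Its toric $g$-vector satisfies the
Kruskal--Katona inequalities and the inequalities of Frankl, F\"uredi, and
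Kalai~\cite{FranklFurediKalai1988} for $m$-colored complexes.  Moreover, some
simplicial $n$-polytope has the same toric $g$-polynomial as $P$.
\end{corollary}

\begin{proof}
The inequalities hold for the order complex of $Q$.  The last assertion follows
from Theorem~\ref{thm:mainSimple} and the sufficiency part of the $g$-theorem.
\end{proof}

\begin{remark}
Simplicial complexes do not suffice for arbitrary polytopes.  The cyclic
$4$-polytope with six vertices has toric $g$-vector $(1,1,1)$, which is not a
face vector.
\end{remark}

\begin{remark}
The proof uses only three properties: the Boolean upper intervals, the
Dehn--Sommerville relations for every face, and the fact that $u$ is
nonnegative with no gaps.  By the $g$-theorem for
spheres~\cite{Adiprasito2018,PapadakisPetrotou2020},
Theorem~\ref{thm:mainSimple} therefore holds for the dual of the face lattice
of every triangulated sphere.
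\end{remark}

\subsection{Coefficient tables}

Let $i,k\geq1$.  Lemma~\ref{lem:ballotDifference} and Pascal's rule give
\begin{equation}\label{eq:ballotCoefficients}
\begin{aligned}
[t^k]B_{n,i}(t)
&=\binom{i-1}{k-1}\binom{n-i}{k}-\binom{i-1}{k}\binom{n-i}{k-1}\\
&=\frac{n-2i+1}{k}\binom{i-1}{k-1}\binom{n-i}{k-1}.
\end{aligned}
\end{equation}
Table~\ref{tab:ballot} lists the first cases.

\begin{table}[ht]
\centering
\caption{The ballot polynomials $B_{n,i}(t)$.}
\label{tab:ballot}
\begin{tabular}{cllll}
\toprule
$n$&$i=1$&$i=2$&$i=3$&$i=4$\\
\midrule
4&$3t$&$t+t^2$&&\\
5&$4t$&$2t+3t^2$&&\\
6&$5t$&$3t+6t^2$&$t+3t^2+t^3$&\\
7&$6t$&$4t+10t^2$&$2t+8t^2+4t^3$&\\
8&$7t$&$5t+15t^2$&$3t+15t^2+10t^3$&$t+6t^2+6t^3+t^4$\\
\bottomrule
\end{tabular}
\end{table}

\section{Isolated nonsimple vertices}\label{sec:isolated}

We reduce Theorem~\ref{thm:mainIsolated} to the simple case by truncating
vertices.  We use the standard fact that a pyramid has the same toric
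$g$-polynomial as its base.  We also use the \defin{toric $h$-polynomial}
\begin{equation}\label{eq:toricH}
\defin{\htor(P,t)}\coloneqq\sum_{F\subsetneq P}g(F,t)(t-1)^{n-1-\dim F}.
\end{equation}
By~\eqref{eq:toricDefinition}, the polynomials $(1-t)\htor(P,t)$ and $g(P,t)$
agree in all degrees at most $(n+1)/2$.

\begin{lemma}\label{lem:truncation}
Let $n\geq1$, let $v$ be a vertex of $P$ with vertex figure $R$, and let $P'$
be obtained by truncating $v$.  Then
\[
g(P',t)-g(P,t)=g(R\times[0,1],t)-g(R,t).
\]
\end{lemma}

\begin{proof}
Write $\delta_P(t)$ for the left side.  Truncation removes the vertex $v$,
truncates every larger face containing $v$, and adds the nonempty faces of
$R$.  Subtracting the two instances of~\eqref{eq:toricDefinition} gives
\[
t^{n+1}\delta_P(1/t)-\delta_P(t)
=\sum_{v\subsetneq F\subsetneq P}\delta_F(t)(t-1)^{n-\dim F}
+\sum_{\varnothing\neq G\subseteq R}g(G,t)(t-1)^{n-\dim G}-(t-1)^n.
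\]
Since $\deg\delta_P\leq n/2$, induction on $n$ shows that $\delta_P$ depends
only on the face lattice of $R$.  We may therefore compute it when $P$ is the
pyramid over $R$ with apex $v$.  In that case $g(P,t)=g(R,t)$, and $P'$ is
combinatorially equivalent to $R\times[0,1]$.
\end{proof}

The next lemma needs the minimal extension sheaf of
\cite{BarthelBrasseletFieselerKaup2002,BresslerLunts2003}.  Let $\sigma$ be the
cone over a polytope.  Let $S$ be the ring of polynomial functions on its span,
with linear functions in degree one, and let $S_+$ be the ideal they generate.
There is a flabby sheaf $\mathcal L$ of graded $S$-modules on the fan of faces
of $\sigma$, with $\mathcal L(\{0\})=\mathbb R$ in degree zero.  By Karu's
theorem~\cite{Karu2004}, if $\tau$ is the cone over a face $F$, then
$\mathcal L(\tau)/S_+\mathcal L(\tau)$ has Hilbert series $g(F,t)$.  For one
face, the lemma below is part of Kalai's monotonicity, and our proof is the
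usual flabbiness argument; see~\cite{Braden2006}.

\begin{lemma}\label{lem:disjointFaces}
If $F_1,\dotsc,F_s$ are pairwise disjoint faces of a polytope $K$, then
$g_i(K)\geq\sum_jg_i(F_j)$ for all $i\geq1$.
\end{lemma}

\begin{proof}
Let $\sigma$ and $\tau_j$ be the cones over $K$ and $F_j$.  The cones $\tau_j$
meet pairwise only at the origin, where $\mathcal L$ vanishes in positive
degrees.  In degree $i\geq1$, the sections over their union therefore form
$\bigoplus_j\mathcal L(\tau_j)_i$.  By flabbiness, $\mathcal L(\sigma)_i$ maps
onto this space.  The induced surjection onto
$\bigoplus_j(\mathcal L(\tau_j)/S_+\mathcal L(\tau_j))_i$ vanishes on
$(S_+\mathcal L(\sigma))_i$.  Comparing dimensions gives the inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mainIsolated}]
Polygons are simple, so assume $n\geq3$.  Let $V$ be the set of nonsimple
vertices.  No edge joins two of them, so every edge has a simple endpoint and
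lies in exactly $n-1$ facets.  Hence the vertex figure $R_v$ is simple for each
$v\in V$, and truncating all vertices in $V$ gives a simple polytope $P'$.  Put
\[
b_i=\sum_{v\in V}u_i(R_v),\qquad c_i=u_i(P')-b_{i-1}\qquad(0\leq i\leq m),
\]
with $b_{-1}=0$.  Then $c_0=1$, each $b_i$ is nonnegative, and $b_i=0$ if
$2i=n$.

Since $H_{R\times[0,1]}=(x+y)H_R$ for simple $R$, we have
$u_i(R_v\times[0,1])=u_i(R_v)+u_{i-1}(R_v)$ for $i\leq m$.  Apply
Lemma~\ref{lem:truncation} at each $v\in V$, and then apply
Theorem~\ref{thm:ballotTransfer} to $P'$, $R_v\times[0,1]$, and $R_v$.  This
gives
\[
g(P,t)=1+\sum_{i=1}^m\bigl((c_i-b_i)B_{n,i}(t)+b_iB_{n-1,i}(t)\bigr).
\]
It remains to check the other hypotheses of Proposition~\ref{prop:treeGluing}.

Let $F_v$ be the facet of $P^*$ that corresponds to $v$.  It is a simplicial
polytope dual to $R_v$, so $g_i(F_v)=u_i(R_v)$.  The boundary of $(P')^*$
arises from that of $P^*$ by replacing each $F_v$ with the cone over its
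boundary.  In~\eqref{eq:toricH}, this replaces the term $g(F_v,t)$ by
\[
\sum_{G\subsetneq F_v}(t-1)^{n-2-\dim G}=\htor(F_v,t).
\]
Thus
\[
\htor((P')^*,t)=\htor(P^*,t)+\sum_{v\in V}\bigl(\htor(F_v,t)-g(F_v,t)\bigr).
\]
Multiply by $1-t$ and take the coefficient of $t^i$ for $i\leq m$.  We obtain
\[
u_i(P')=g_i(P^*)+b_i-(b_i-b_{i-1}),
\]
so $c_i=g_i(P^*)$.  The toric $g$-vector of any polytope is
nonnegative~\cite{Karu2004} and has no gaps~\cite{Braden2006}.

No facet of $P$ contains two members of $V$, so the facets $F_v$ of $P^*$ are
pairwise disjoint.  Lemma~\ref{lem:disjointFaces} gives $c_i\geq b_i$ for
$i\geq1$.  Proposition~\ref{prop:treeGluing} now applies, and we conclude as in
the proof of Theorem~\ref{thm:mainSimple}.
\end{proof}

\section{The toric \texorpdfstring{$g$}{g}-vectors of simple polytopes}
\label{sec:characterization}

The coefficients in~\eqref{eq:ballotCoefficients} are values of a Newton basis,
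so the transfer can be inverted by interpolation.

\begin{proof}[Proof of Theorem~\ref{thm:mainCharacterization}]
Suppose that real numbers $u_1,\dotsc,u_m$ and $g_1,\dotsc,g_m$ are related by
\begin{equation}\label{eq:linearRelation}
\sum_{k=1}^mg_kt^k=\sum_{i=1}^mu_iB_{n,i}(t).
\end{equation}
Put $y_i=i(n+1-i)$.  Then $y_i-y_l=(i-l)(n+1-i-l)$, so $y_1,\dotsc,y_m$ are
distinct.  Define a linear functional on polynomials in $y$ by
$\Phi(f)=\sum_{i=1}^m(n-2i+1)u_if(y_i)$.
Equation~\eqref{eq:ballotCoefficients} says that
\[
k!\,(k-1)!\,g_k=\Phi\Bigl(\prod_{l=1}^{k-1}(y-y_l)\Bigr)
\qquad(1\leq k\leq m).
\]

Let $f_i$ be the polynomial of degree less than $m$ that equals $1$ at $y_i$
and vanishes at the other nodes.  Newton's interpolation formula gives
\[
f_i(y)=\sum_{k=i}^m\frac{1}{\pi_{i,k}}\prod_{l=1}^{k-1}(y-y_l),
\]
where
\[
\pi_{i,k}=\prod_{\substack{1\leq l\leq k\\l\neq i}}(y_i-y_l)
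=(-1)^{k-i}\frac{(i-1)!\,(k-i)!\,(n-i)!}{(n-i-k)!\,(n-2i+1)}.
\]
Applying $\Phi$ and using $\Phi(f_i)=(n-2i+1)u_i$ yields~\eqref{eq:inversion}.

Hence~\eqref{eq:linearRelation} defines a linear bijection of $\mathbb R^m$
whose inverse is~\eqref{eq:inversion}.  The theorem follows from
Theorem~\ref{thm:ballotTransfer} and the two directions of the $g$-theorem.
\end{proof}

\section{Zeros and unimodality}\label{sec:zeros}

The real-rootedness proved in~\cite{Alexandersson2026} does not extend to all
simple polytopes, and neither do its usual consequences.

\begin{theorem}\label{thm:zeros}
The toric $g$-polynomial of every simple polytope of dimension at most $5$ is
real-rooted.  For every $n\geq6$, some simple $n$-polytope has a toric
$g$-vector that is not log-concave, and hence a toric $g$-polynomial with
nonreal zeros.  Moreover, the number of strict local maxima of the toric
$g$-vector is unbounded over all simple polytopes.
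\end{theorem}

\begin{proof}
For $n\leq5$, the degree is at most two, and the poset $Q$ is a union of two
antichains.  If their sizes are $r$ and $s$, then $g_1=r+s$ and $g_2\leq rs$.
Thus $g_1^2\geq4g_2$.

For the other assertions, note that $(1,u_1,\dotsc,u_m)$ is an $M$-sequence
whenever $u_1\geq\dotsb\geq u_m\geq0$ are integers.  Indeed, take $1$ and the
monomials $x_j^i$ with $j\leq u_i$.  Every such sequence arises from a simple
$n$-polytope by the $g$-theorem.

Let $n\geq6$ and $u=(1,1+s,1,1,0,\dotsc,0)$ with $s\geq0$.  The sum
in~\eqref{eq:ballotTransfer} telescopes by Lemma~\ref{lem:ballotDifference},
giving
\[
g(P,t)=J_{3,n-3}(t)+s(n-1)t.
\]
Here $g_2$ and $g_3$ are positive and independent of $s$, whereas $g_1$ tends
to infinity with $s$.  Hence $g_2^2<g_1g_3$ for large $s$.

Finally, fix $r\geq1$ and let $n\to\infty$.  Take
$u_i=n^{3(r-\lfloor i/2\rfloor)}$ for $1\leq i\leq2r+1$, and $u_i=0$ for larger
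$i$.  By~\eqref{eq:ballotCoefficients}, the coefficient $[t^k]B_{n,i}$ has
order $n^k$ for $1\leq k\leq i\leq2r+1$, and it vanishes for $k>i$.  Thus $g_k$
has order $n^ku_k$ for $1\leq k\leq2r+1$.  Explicitly, $g_{2j+1}$ has order
$n^{3r-j+1}$ for $0\leq j\leq r$, and $g_{2j}$ has order $n^{3r-j}$ for
$1\leq j\leq r$.  Since $g_0=1$ and $g_{2r+2}=0$, each of
$g_1,g_3,\dotsc,g_{2r+1}$ exceeds both of its neighbors for large $n$.
\end{proof}

For instance, truncating three vertices of the product of two tetrahedra gives
$u=(1,4,1,1)$ and $g(P,t)=1+24t+9t^2+t^3$.  This cubic is negative at both of
its critical points $-2$ and $-4$, so it has only one real zero.

\section{Further questions}\label{sec:questions}

The formula for $g(P,t)$ in the proof of Theorem~\ref{thm:mainIsolated} holds
whenever all vertex figures are simple.  The inequality $c_i\geq b_i$ does not:
the octahedron has $c_1=4$ and $b_1=6$.

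\begin{problem}
Is the toric $g$-polynomial a chain polynomial for every polytope whose vertex
figures are simple?
\end{problem}

The cube is both simple and cubical, and we have generalized the theorem of
Billera, Chan, and Liu only in the first of these directions.

\begin{problem}
Is the toric $g$-vector of every cubical polytope, or of every zonotope, the
face vector of a flag complex?
\end{problem}

Our poset depends on the choice of a tree, and it uses only the numbers
$u_i(P)$.  A geometric construction might suggest an approach to the general
conjecture.

\begin{problem}
For a simple polytope $P$, construct a standard graded algebra with Hilbert
series $g(P,t)$ on which the symmetries of $P$ act naturally.
\end{problem}

\end{document}
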